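\documentclass{amsart}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\Qbar}{\overline{{\mathbb Q}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\theoremstyle{plain}
\newtheorem*{extthm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{prob}{Problem}

\begin{document}
\title{Rigid Plane Divisors from Three Pencils of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Paranjape showed that a plane curve can be moved to one defined over
  a number field exactly when it is part of a geometrically rigid
  divisor. We give a short proof. The rigid divisor is given by a
  single formula: it consists of the curve, finitely many lines from
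  three pencils, and two more lines. Its rigidity follows from
  Horner's rule and B\'ezout's theorem.
\end{abstract}
\maketitle

\section{Introduction}
The model for the results discussed here is the following theorem
(see~\cite{Belyi}).
\begin{extthm*}[Belyi]
  A smooth complex projective curve can be defined over $\Qbar$ if and
  only if it has a finite map to $\bbP^1$ with at most three branch
  points.
\end{extthm*}
Three points on a line have no moduli. Paranjape~\cite{Par} found that
their role is played in the plane by the {\em geometrically rigid}
divisors, those whose equisingular deformations all come from
projective transformations. (Section~2 has the precise definition.)
His characterisation has two halves, and we prove both.
\begin{thm}\label{descent}
  A geometrically rigid divisor in the complex projective plane is
  projectively equivalent to a divisor defined over $\Qbar$.
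\end{thm}
The substantial half is the converse. The last clause below is a small
addition to the original statement.
\begin{thm}\label{main}
  Suppose that a divisor $C\subset\bbP^2$ and a finite set
  $T\subset\bbP^2$ are defined over $\Qbar$. Then $C$ lies in a
  geometrically rigid divisor $D$ which is singular at every point of
  $T$, and which is obtained from $C$ by adding lines.
\end{thm}
The analogue of Belyi's theorem for surfaces is a consequence.
\begin{cor}\label{surfaces}
  Let $C$ be a divisor and $T$ a finite set on a smooth complex
  projective surface $S$. The triple $(S,C,T)$ has a model over
  $\Qbar$ if and only if there are a finite map $f:S\to\bbP^2$ and a
  geometrically rigid divisor $D$ such that $f$ is \'etale over the
  complement of $D$, $f(C)\subset D$, and $D$ is singular along $f(T)$.
\end{cor}

The only earlier proof of Theorem~\ref{main} that we know is the
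original one. It builds $D$ one curve at a time and keeps it rigid at
every stage. For this it shows, by induction through a tower of
blow-ups, that equisingularity passes to sub-divisors, and derives two
rules for enlarging a rigid divisor. Ruler constructions then give the
integers and the rational points, and interpolating curves give the
algebraic points. We need none of these steps. We write $D$ down at
once, view a deformation of it as a family of bijections of the plane,
and compute what one such bijection does to coordinates.

The ingredients have a long history. Encoding arithmetic by incidences
is due to von Staudt~\cite{Staudt}, and underlies the universality
theorems of Mn\"ev~\cite{Mnev} and Kapovich--Millson~\cite{KM}. Our
computation is a finite piece of the classical proof that a
collineation induces an automorphism of the field. The nearest uses of
this idea are by Easton and Vakil~\cite{EV}, who encode a minimal
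polynomial in a configuration of lines (and point to~\cite{Par} for
making it rigid), and by Adiprasito and Padrol~\cite{AP}, who put real
algebraic points into projectively unique configurations.
Lemma~\ref{motion} is Ehresmann's argument; the topological triviality
behind it is well known and is mentioned in~\cite{Par}
(see~\cite{Randell} for arrangements). From~\cite{Par} we keep two
ideas: holding a curve of degree $d$ by $d^2+1$ of its points, and
proving Theorem~\ref{descent} by specialisation. No result of the
papers just cited is assumed.

\section{Rigidity and Motions}
\begin{quote}
  Divisors are effective and reduced. We work over $\bbC$; other
  ground fields are treated in Remark~\ref{fields}.
\end{quote}

We recall the definitions of~\cite{Par} in the case of the plane. Let
$A$ be a smooth connected variety and $\calD\subset A\times\bbP^2$ a
divisor whose fibres $D_a$ over $A$ are curves. Let
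$\pi:X\to A\times\bbP^2$ be a composite of blow-ups with centres
finite and \'etale over $A$. Write $E$ for its exceptional locus and
$N$ for the reduced divisor $\pi^{-1}(\calD)\cup E$. The family
$\calD$ is {\em equisingular} if $\pi$ can be chosen so that $N$ has
normal crossings, its components are smooth over $A$, and the critical
locus of $N\to A$ is \'etale over $A$. These conditions amount to the
following local description.
\begin{itemize}
\item[($*$)] Near each point of $X$, analytic coordinates from $A$ can
  be completed by two functions $u,v$ to a chart in which every
  component of $N$ that meets the chart is $\{u=0\}$ or $\{v=0\}$.
\end{itemize}
In particular each $D_a$ is reduced, since outside a finite set it is
isomorphic to $N_a\setminus E_a$.

The family is {\em iso-trivial} if, \'etale locally on $A$, it is the
translate of a constant family by a morphism to $\PGL_3$. A divisor is
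{\em geometrically rigid} if every equisingular family having it as a
fibre is iso-trivial.
\begin{rmk}
  In~\cite{Par} each centre must also be irreducible and must lie in
  the critical locus of the current reduced total transform (with the
  exceptional locus included), or in the rest of that divisor, or
  outside it. We never assume this of a given family, and the one
  family that we construct satisfies it. So the theorems hold with
  either definition.
\end{rmk}

Iso-triviality can be tested one fibre at a time.
\begin{lemma}\label{orbit}
  A family $\calD$ over $A$ is iso-trivial if and only if its fibres
  are all projectively equivalent.
\end{lemma}
\begin{proof}
  \'Etale maps are open, so in an iso-trivial family the projective
  equivalence class of $D_a$ is locally constant, and hence constant.
  Conversely, suppose that the morphism $a\mapsto D_a$ to the
  projective space of curves of the relevant degree takes its values
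  in one orbit $O$. The orbit is locally closed and $A$ is reduced, so
  this is a morphism $A\to O$. The orbit map $\PGL_3\to O$ is smooth
  and surjective. Therefore $A\to O$ lifts to $\PGL_3$ \'etale locally.
\end{proof}

By a {\em motion} of a divisor $D$ we mean a family of bijections
$h_t$ of $\bbP^2(\bbC)$, for $0\le t\le1$, such that
\begin{enumerate}
\item $h_0$ is the identity, and $t\mapsto h_t(p)$ is continuous for
  each point $p$;
\item $h_t$ maps each irreducible component of $D$ onto an irreducible
  algebraic curve of the same degree.
\end{enumerate}
The next lemma is all that we need to know about equisingular
deformations.
\begin{lemma}\label{motion}
  If $D_a$ and $D_b$ are fibres of an equisingular family, then there
  is a motion of $D_a$ with $h_1(D_a)=D_b$.
\end{lemma}
\begin{proof}
  Pull everything back to $[0,1]$ along a smooth path from $a$ to $b$,
  and denote fibres by a subscript $t$. In a chart $(u,v,t)$ given by
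  ($*$), the vector field $\partial/\partial t$ is tangent to every
  component of $N$. A partition of unity gives a global lift of
  $\partial/\partial t$ with the same property. By compactness, its
  flow defines diffeomorphisms $H_t:X_0\to X_t$ for all $t\in[0,1]$.
  They respect each component of $N$, and in particular
  $H_t(E_0)=E_t$.

  The centres are \'etale over $A$, so $\pi_t:X_t\to\bbP^2$ is a
  composite of blow-ups of points. Its fibres are the connected
  components of $E_t$ and the single points outside $E_t$. Thus $H_t$
  takes fibres of $\pi_0$ onto fibres of $\pi_t$, and the equation
  $h_t\pi_0=\pi_tH_t$ defines bijections $h_t$ that satisfy (1).

  Each component of $N$ cuts a smooth curve on $X_t$, and the
  connected components of these curves are the irreducible components
  of $N_t$. Hence $H_t$ matches the irreducible components of $N_0$
  with those of $N_t$. Discarding the exceptional ones, we see that
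  $h_t$ matches the components of $D_0$ with those of $D_t$. Finally,
  on the strict transform of a component $\Gamma$ of $D_0$ the maps
  $\pi_tH_t$ form a homotopy. So $\Gamma$ and $h_t(\Gamma)$ have the
  same class in $H_2(\bbP^2,\bbZ)$ up to sign, and therefore the same
  degree.
\end{proof}

We can already dispose of the first half of the characterisation.
\begin{proof}[Proof of Theorem~\ref{descent}]
  Let $D$ be geometrically rigid. Blow up singular points of its
  successive reduced total transforms until the components are smooth
  and cross transversally, two at a time. The divisor $D$, the
  centres, and the components and crossing points of the last
  transform are all defined over a finitely generated $\Qbar$-algebra
  $\Lambda\subset\bbC$. After inverting a non-zero element of
  $\Lambda$, we may suppose that $A=\operatorname{Spec}\Lambda$ is
  smooth, that the centres are sections over $A$ lying in the critical
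  loci, and that the last transform consists of divisors smooth over
  $A$ which cross transversally, two at a time, along disjoint
  sections. (This is the usual spreading out
  of~\cite[\S8 and 17.7.8]{EGA}.)

  We obtain an equisingular family over $A_\bbC$, which is connected
  because $\Qbar$ is algebraically closed. Its fibre at the point
  given by the inclusion $\Lambda\subset\bbC$ is $D$. The
  Nullstellensatz gives a $\Qbar$-homomorphism $\Lambda\to\Qbar$, and
  so a fibre defined over $\Qbar$. By rigidity and Lemma~\ref{orbit},
  these two fibres are projectively equivalent.
\end{proof}

\section{The Construction}
Let $C$ and $T$ be as in Theorem~\ref{main}. Choose a finite set
$P\subset\bbP^2(\Qbar)$ that contains $T$ and more than
$(\deg\Gamma)^2$ points of each irreducible component $\Gamma$ of $C$.
Choose a line $L_\infty$ that misses $P$, and affine coordinates $x,y$
on its complement, all defined over $\bbQ$. Let $R\subset\Qbar$ be the
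set of coordinates of the points of $P$.

Each $\alpha\in R$ is a root of a non-zero polynomial
$f_\alpha\in\bbZ[z]$. By Horner's rule, any integer polynomial is
reached from $0$ by repeatedly adding $1$, subtracting $1$ or
multiplying by $z$. So for each $\alpha$ we can fix a chain
\begin{equation}\label{chain}
  0=q_0,\ q_1,\ \dots,\ q_n=f_\alpha,\qquad
  q_{i+1}\in\{q_i+1,\ q_i-1,\ zq_i\}.
\end{equation}
Let $\Sigma$ be the finite set made up of $0$, $1$, the numbers
$\alpha\in R$, and the values $q_i(\alpha)$ along the chain of each
$\alpha$. Put
\[
  D=C\ \cup\ L_\infty\ \cup\ \{y=x+1\}\ \cup\
  \bigcup_{s\in\Sigma}\bigl(\{x=s\}\cup\{y=s\}\cup\{y=sx\}\bigr).
\]

\begin{propn}\label{key}
  For every motion $h_t$ of $D$, the curves $h_t(D)$ are projectively
  equivalent to $D$.
\end{propn}
\begin{proof}
  Consider the points $(0,0)$ and $(1,1)$ and the points at infinity
  of the two axes. No three of them are collinear, and the six lines
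  joining them belong to $D$. Since $h_t$ is a bijection that maps
  these lines onto lines, no three of the four images are collinear.
  There is thus a unique projective transformation that returns the
  four points to their places; it is continuous in $t$ and is the
  identity for $t=0$. Composing with it, we may assume that $h=h_t$
  fixes the four points. We show that then $h(D)=D$.

  The map $h$ preserves $L_\infty$ and the diagonal $y=x$. It takes
  the vertical lines of $D$ to vertical lines and the horizontal ones
  to horizontal lines. For $s\in\Sigma$ define $s'\in\bbC$ by
  $h(s,s)=(s',s')$, so that $0'=0$ and $1'=1$. Then $x=s$ goes to
  $x=s'$ and $y=s$ goes to $y=s'$. Hence
  \[
    h(r,s)=(r',s')\qquad\text{for all } r,s\in\Sigma.
  \]
  The line $y=x+1$ joins $(0,1)$ to the point where the diagonal meets
  $L_\infty$. Both points are fixed, so this line is preserved. The
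  line $y=rx$ joins $(0,0)$ to $(1,r)$, so it goes to $y=r'x$.
  Applying $h$ to the points $(s,s+1)$ and $(s,rs)$ of these two
  lines, we get
  \[
    (s+1)'=s'+1\quad\text{if } s,\,s+1\in\Sigma,\qquad
    (rs)'=r's'\quad\text{if } r,\,s,\,rs\in\Sigma.
  \]
  Induction along the chain \eqref{chain} now gives, for each
  $\alpha\in R$,
  \begin{equation}\label{horner}
    q_i(\alpha)'=q_i(\alpha')\qquad(0\le i\le n).
  \end{equation}
  For $i=n$ this says that $f_\alpha(\alpha')=0$.

  Thus $\alpha'$ is a continuous function of $t$ with values in a
  finite set. It equals $\alpha$ at $t=0$, and so for all $t$. By
  \eqref{horner} we have $s'=s$ for every $s\in\Sigma$. Therefore $h$
  preserves each of the added lines and fixes each point of $P$. If
  $\Gamma$ is a component of $C$ of degree $d$, then $\Gamma$ and
  $h(\Gamma)$ are irreducible curves of degree $d$ with more than
  $d^2$ common points. By B\'ezout's theorem they coincide.
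\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  The divisor $D$ contains $C$. Each point of $T$ lies on a vertical
  and a horizontal line of $D$, so it is a singular point. By
  Lemma~\ref{motion} and Proposition~\ref{key}, all fibres of an
  equisingular family through $D$ are projectively equivalent to $D$.
  By Lemma~\ref{orbit} the family is iso-trivial.
\end{proof}

\begin{rmk}\label{fields}
  The same $D$ is geometrically rigid over any field $K\supset\Qbar$.
  Take an equisingular family over $K$ with fibre $D$ at a $K$-point
  of $A$; then $A$ is geometrically connected. The family, its
  blow-ups and the point descend to a finitely generated extension of
  $\Qbar$, which embeds in $\bbC$ over $\Qbar$. Over $\bbC$ the
  morphism $a\mapsto D_a$ factors through the orbit of $D$. This
  property is unaffected by extension of the ground field, so it holds
  over $K$, and the lifting in Lemma~\ref{orbit} works as before.
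\end{rmk}

\begin{proof}[Proof of Corollary~\ref{surfaces}]
  Given a model over $\Qbar$, a general linear projection is a finite
  map $f:S\to\bbP^2$ over $\Qbar$. Apply Theorem~\ref{main} to the set
  $f(T)$ and a curve over $\Qbar$ containing $f(C)$ and the branch
  locus.

  Conversely, by Theorem~\ref{descent} we may take $D$ to be defined
  over $\Qbar$. For a smooth variety $V$ over $\Qbar$, every finite
  \'etale cover of $V_\bbC$ comes from one of $V$
  \cite[XIII, 4.6]{SGA}. Now $S$ is the normalisation of $\bbP^2$ in
  such a cover of $\bbP^2\setminus D$, so $(S,f)$ has a model over
  $\Qbar$. The components of $C$ are components of $f^{-1}(D)$, and
  $T$ lies in the finite set $f^{-1}(\operatorname{Sing}D)$. Hence
  they too are defined over $\Qbar$.
\end{proof}

\section{Remarks and a Problem}
Continuity was needed in Proposition~\ref{key} only to choose among
the roots of $f_\alpha$. Without it we still get a finiteness
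statement. Suppose that the components of a curve $D'$ correspond
bijectively to those of $D$, with the same degrees, and that a set of
components has a common point exactly when the corresponding set does.
For a point $p$ on two lines of $D$, let $h(p)$ be the intersection of
the corresponding lines of $D'$. This map is well defined. It
preserves both incidence and non-incidence with components, and so is
injective. The argument up to \eqref{horner} involves only such
points. It shows that, after a projective transformation, each
$\alpha'$ is a root of $f_\alpha$. These roots determine $h(P)$ and
the images of the added lines, and hence all of $D'$ by B\'ezout's
theorem. So the curves $D'$ fall into at most
$\prod_{\alpha\in R}\deg f_\alpha$ projective equivalence classes.

In particular, $D$ is also rigid in the sense of Kulikov and
Shustin~\cite{KS}, who require the whole equisingular stratum to be a
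finite union of orbits. They express the hope that every surface over
$\Qbar$ has a birational model which covers the plane with branching
along such a curve. This follows as in Corollary~\ref{surfaces},
provided that the branch locus is only required to be contained in the
curve.

Paranjape asks in~\cite{Par} about the relation between heights and
the complexity of a rigid configuration. The construction gives an
explicit upper bound. The chain \eqref{chain} can be taken of length
$n_\alpha$ equal to the degree of $f_\alpha$ plus the sum of the
absolute values of its coefficients. Then
$|\Sigma|\le2+\sum_{\alpha\in R}n_\alpha$, and at most $3|\Sigma|+1$
lines are added to $C$. We have not tried to make this number small.
\begin{prob}
  How does the least number of lines needed to make a curve over
  $\Qbar$ geometrically rigid grow with its degree, its height and the
  degree of its field of definition?
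\end{prob}

\end{document}
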